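\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}

\title[Counting matchings and independent sets of a given size]
{Counting matchings and independent sets of a given size\\ without central limit theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of the two deterministic counting theorems of Jain, Perkins, Sah, and Sawhney. These provide, for $n$-vertex graphs of maximum degree $\Delta$, an FPTAS for the number of matchings of any size up to $1-\delta$ times the matching number, and for the number of independent sets of any size up to $(1-\delta)\alpha_c(\Delta)n$, where $\alpha_c(\Delta)$ is the hardness threshold.

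For matchings we use neither probability nor Fourier analysis. The required count is, up to a factorial, the constant term of a high derivative of the matching polynomial. The roots of this derivative stay away from zero, so the count can be read off from the Taylor series of the logarithm. For independent sets we show that an exact average over roots of unity has little cancellation. No limit theorem is used, and no mean or variance is computed.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Much of the theory of approximate counting was developed for two examples, matchings and independent sets. Both are \#P-hard to count exactly~\cite{Val79}. Jerrum and Sinclair~\cite{JS89} showed that a randomized algorithm can approximate the number of matchings in any graph, and also the number of matchings of a prescribed size, provided that this size is not too close to the largest possible. In graphs of bounded degree, the algorithms of Weitz~\cite{Wei06} and of Bayati, Gamarnik, Katz, Nair, and Tetali~\cite{BGKNT07} dispense with randomness, but they approximate weighted sums over all sizes.

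Jain, Perkins, Sah, and Sawhney~\cite{JPSS} obtained an FPTAS (a deterministic fully polynomial-time approximation scheme) for a single size. The purpose of this paper is to give a simpler proof of their result, which has one part for matchings and one for independent sets. Write $m_k(G)$ for the number of $k$-edge matchings in $G$, and $m^*(G)$ for the largest $k$ with $m_k(G)>0$.

\begin{theorem}[{\cite[Theorem~1.1]{JPSS}}]\label{thm:matchings}
Fix $\Delta\ge3$ and $\delta\in(0,1)$. Given an $n$-vertex graph $G$ of maximum degree at most $\Delta$, an integer $1\le k\le(1-\delta)m^*(G)$, and $\epsilon\in(0,1)$, one can deterministically compute an $\epsilon$-relative approximation to $m_k(G)$ in time $(n/\epsilon)^{O_{\delta,\Delta}(1)}$.
\end{theorem}

An $\epsilon$-relative approximation to $a>0$ is any number in the interval $[e^{-\epsilon}a,e^{\epsilon}a]$.

For the second part, write $i_k(G)$ for the number of $k$-vertex independent sets in $G$, and let $Z_G(z)=\sum_k i_k(G)z^k$ be the independence polynomial. The hard-core model at fugacity $\lambda>0$ gives each independent set $I$ probability $\lambda^{|I|}/Z_G(\lambda)$. Put
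\[
\lambda_c(\Delta)=\frac{(\Delta-1)^{\Delta-1}}{(\Delta-2)^{\Delta}}\le4,
\qquad
\alpha_c(\Delta)=\frac{\lambda_c(\Delta)}{1+(\Delta+1)\lambda_c(\Delta)}.
\]
Davies and Perkins~\cite{DP} found a randomized approximation scheme for $i_k(G)$ at densities $k/n$ below $\alpha_c(\Delta)$, and showed that there is none above this density unless $\mathrm{NP}=\mathrm{RP}$. They conjectured the following deterministic counterpart.

\begin{theorem}[{\cite[Theorem~1.2]{JPSS}}]\label{thm:independent}
Fix $\Delta\ge3$ and $\delta\in(0,1)$. Given an $n$-vertex graph $G$ of maximum degree at most $\Delta$, an integer $1\le k\le(1-\delta)\alpha_c(\Delta)n$, and $\epsilon\in(0,1)$, one can deterministically compute an $\epsilon$-relative approximation to $i_k(G)$ in time $(n/\epsilon)^{O_{\delta,\Delta}(1)}$.
\end{theorem}

We prove both theorems in full and quote no result of~\cite{JPSS}. We do not revisit that paper's randomized algorithms or its algorithm for cumulants.

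\subsection{Derivatives and roots of unity}
The proof in~\cite{JPSS} goes through a local central limit theorem (LCLT) for the size of a random matching or independent set. This is assembled from the central limit theorem of Michelen and Sahasrabudhe~\cite{MS19}, upper and lower bounds on the variance, and estimates for the characteristic function at low and high frequencies. A separate algorithm approximates the mean and variance. These are used to choose a fugacity and to normalize a Fourier integral, which is then evaluated by a Riemann sum. Jain, Michelen, Pham, and Vuong~\cite{JMPV} later refined the LCLT by expanding $\log Z_G$ directly, while still using the variance and high-frequency bounds of~\cite{JPSS}. The recent algorithm of Narang, Perkins, Wang, and Wee~\cite{NPWW} for balanced independent sets also proceeds through an LCLT and estimates of the mean.

For matchings we take a different route. Let $\nu=m^*(G)$ and $p(x)=\sum_j m_j(G)x^{\nu-j}$. The roots of $p$ are negative and bounded~\cite{HL72}, and its leading coefficients, which count small matchings, give the first few power sums of the roots. Now differentiate $\nu-k$ times. The leading coefficients change by known factors, and the constant term becomes $(\nu-k)!\,m_k(G)$. So we are looking for the product of the roots of $p^{(\nu-k)}$. The key observation is that $\delta\nu$ differentiations move \emph{every} root a constant distance away from zero. The logarithm of the product is therefore a geometrically convergent series in the power sums, and the algorithm just truncates this series.

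The movement of the roots is controlled by a known inequality, which comes from the barrier method of Batson, Spielman, and Srivastava~\cite{BSS}. It appears in work of Ravichandran~\cite{Rav}, who attributes it to Marcus, and we include its short proof. Truncating the series for a logarithm is the idea of Barvinok, who used it to approximate the \emph{total} number of matchings from the numbers of small matchings~\cite{Bar16,Bar18}. To our knowledge, the use of the derivative to approximate a single $m_k(G)$ in this way is new.

The independence polynomial need not have real roots. For Theorem~\ref{thm:independent} we therefore keep one idea from~\cite{JPSS}: invert a Fourier transform, evaluate $Z_G$ near the positive axis, and discard the remaining frequencies. We apply it to the exact identity
\begin{equation}\label{eq:dft}
i_k(G)=\frac1{n+1}\sum_{\omega^{n+1}=1}W(\lambda\omega),
\qquad\text{where}\quad W(z)=\frac{Z_G(z)}{z^k},
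\end{equation}
which holds for every $\lambda>0$ because $Z_G$ has degree at most $n$. No term exceeds $W(\lambda)$ in modulus, so we choose $\lambda$ simply by making $W(\lambda)$ small. (The infimum of $W$ over $\lambda>0$ is a capacity in the sense of Gurvits~\cite{Gur08}.) It then suffices to know that $W(\lambda)$ comes within a polynomial factor of $i_k(G)$. This follows from a sign argument: on a suitable circle, $W$ has positive real part wherever it is not negligible. The two limit theorems, the variance bounds, the algorithm for the mean and variance, and the numerical integration all become unnecessary.

\subsection{Additional results}
Although the algorithms do not need it, the LCLT for the hard-core model \cite[Theorem~1.5]{JPSS} follows in one paragraph from two of our lemmas.

\begin{theorem}\label{thm:lclt}
Fix $\Delta\ge3$ and $0<\Lambda<\lambda_c(\Delta)$. Let $Y$ be the size of a sample from the hard-core model at fugacity $\lambda\in(0,\Lambda]$ on an $n$-vertex graph of maximum degree at most $\Delta$, and let $\mu$ and $\sigma^2$ be its mean and variance. Then $\sigma^2=\Theta_{\Delta,\Lambda}(\lambda n)$ and
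\[
\sup_{j\in\mathbb Z}\Big|\PP[Y=j]-\frac{e^{-(j-\mu)^2/(2\sigma^2)}}{\sqrt{2\pi}\,\sigma}\Big|=O_{\Delta,\Lambda}(\sigma^{-2}).
\]
\end{theorem}

For $\lambda$ bounded away from zero, a full asymptotic expansion is given in~\cite{JMPV}.

\subsection{Outline}
Section~\ref{sec:prelim} states the results that we quote. Theorem~\ref{thm:matchings} is proved in Section~\ref{sec:matchings} and Theorem~\ref{thm:independent} in Section~\ref{sec:independent}; neither section depends on the other. Section~\ref{sec:lclt} contains the proof of Theorem~\ref{thm:lclt}.

\subsection{Notation}
From now on $G$ has $n$ vertices and maximum degree at most $\Delta$, and we abbreviate $m_j(G)$, $i_j(G)$, and $Z_G$ to $m_j$, $i_j$, and $Z$. Constants, including implicit ones, may depend on $\Delta$ and $\delta$. We write $Y$ for the size of a sample from the hard-core model at fugacity $\lambda$, and $\mu=\mu(\lambda)$ and $\sigma^2$ for its mean and variance. The closed neighborhood of a vertex $v$ is $N[v]$. Algorithms evaluate exponentials and roots of unity to polynomially many bits, and we suppress the resulting rounding errors.

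\section{Preliminaries}\label{sec:prelim}

Besides Edmonds' polynomial-time algorithm for $m^*(G)$~\cite{Edm65}, we use four standard results, on which the proof in~\cite{JPSS} also rests. The first two locate zeros.

\begin{theorem}[Heilmann and Lieb~\cite{HL72}]\label{thm:HL}
Let $\nu=m^*(G)$. All roots of $\sum_{j=0}^{\nu}m_jx^{\nu-j}$ are real and lie in $[-4(\Delta-1),0)$.
\end{theorem}

\begin{theorem}[Peters and Regts~\cite{PR19}]\label{thm:zerofree}
For each $0<\Lambda<\lambda_c(\Delta)$ there is $\eta=\eta(\Delta,\Lambda)\in(0,1)$ such that $Z$ has no complex zero within distance $2\eta$ of $[0,\Lambda]$.
\end{theorem}

The third computes the first few coefficients exactly. The statement for matchings is the statement for independent sets in the line graph.

\begin{theorem}[{Patel and Regts \cite[Theorem~3.1 and Proposition~2.1]{PR17}}]\label{thm:small}
Fix $C>0$. For $\epsilon\in(0,1)$, the numbers $i_j$ and $m_j$ with $j\le C\log(n/\epsilon)$ can be computed deterministically in time $(n/\epsilon)^{O_{\Delta,C}(1)}$.
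\end{theorem}

The last is Barvinok's interpolation method, which we need only for independent sets.

\begin{theorem}[{Barvinok \cite[Section~2.2]{Bar16}; see also \cite[Theorem~1.6]{Bar18}}]\label{thm:interpolation}
Fix $\rho>0$. Let $f$ be a complex polynomial of degree at most $n$ with $f(0)=1$ and with no zero within distance $\rho$ of $[0,1]$. For $\xi\in(0,1/2)$, a number $A$ with $|A-f(1)|\le\xi|f(1)|$ can be computed deterministically, in polynomial time, from the first $O_\rho(\log(n/\xi))$ coefficients of $f$.
\end{theorem}

\section{Deterministic algorithm for matchings}\label{sec:matchings}

In this section we prove Theorem~\ref{thm:matchings}. We start with the barrier inequality, proved as in \cite[Section~3]{Rav}.

\begin{lemma}\label{lem:barrier}
Let $p$ be a real polynomial of degree $\nu$ whose roots are all real and less than $x_0$. For $0\le d<\nu$, the roots of $p^{(d)}$ are all real and less than $x_0-d\,p(x_0)/p'(x_0)$.
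\end{lemma}

\begin{proof}
Let $f$ be a nonconstant polynomial whose roots $r_1,r_2,\dots$ are all real. To the right of these roots, define
\[
h_f(x)=\frac{f(x)}{f'(x)}=\frac1{\sum_j u_j},\qquad u_j=\frac1{x-r_j}>0.
\]
This function is positive. It is also concave, because
$h_f''=2\big((\sum u_j^2)^2-\sum u_j\sum u_j^3\big)/(\sum u_j)^3\le0$
by the Cauchy--Schwarz inequality. If $\deg f\ge2$, the quotient rule gives $h_f'=1-h_f/h_{f'}$.

Put $a=h_p(x_0)$ and $x_d=x_0-da$. We show by induction on $d$ that the roots of $f=p^{(d)}$ are real and less than $x_d$, and that $h_f(x_d)\ge a$. This holds for $d=0$. Suppose that it holds for some $d\le\nu-2$, and let $r$ be the largest root of $f$. As $\deg f\ge2$, we have $a\le h_f(x_d)<x_d-r$, so $x_{d+1}>r$. By Rolle's theorem, the roots of $f'$ are real and less than $x_{d+1}$. By concavity,
\[
a\le h_f(x_d)\le h_f(x_{d+1})+a\,h_f'(x_{d+1})
=a+h_f(x_{d+1})\Big(1-\frac{a}{h_{f'}(x_{d+1})}\Big),
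\]
and hence $h_{f'}(x_{d+1})\ge a$.
\end{proof}

We apply this to the matching polynomial. Set
\[
\nu=m^*(G),\qquad p(x)=\sum_{j=0}^{\nu}m_jx^{\nu-j},\qquad B=4\Delta,\qquad\theta=B^{-\lceil2/\delta\rceil}.
\]
The next proof starts from the fact that few roots of $p$ are close to zero, a version of which appears in work of Yoshida and Zhang \cite[Lemma~3.5]{YZ}.

\begin{lemma}\label{lem:gap}
If $1\le k\le(1-\delta)\nu$, then all roots of $p^{(\nu-k)}$ lie in $[-B,-\theta]$.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:HL} and Rolle's theorem, the roots are real and at least $-B$. Theorem~\ref{thm:HL} also gives $p(1)\le B^\nu$, since $p$ is monic, while $p(\theta)\ge m_\nu\ge1$. The function $s\mapsto\log p(e^s)$ is convex because $p$ has nonnegative coefficients. Its derivative at $\log\theta$ is therefore at most its average slope on $[\log\theta,0]$, that is,
\[
\frac{\theta p'(\theta)}{p(\theta)}\le\frac{\log p(1)-\log p(\theta)}{\log(1/\theta)}\le\frac{\delta\nu}2\le\frac{\nu-k}2.
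\]
By Lemma~\ref{lem:barrier} with $x_0=\theta$, the roots of $p^{(\nu-k)}$ are less than $\theta-2\theta=-\theta$.
\end{proof}

\subsection{Finishing the proof}

\begin{proof}[Proof of Theorem~\ref{thm:matchings}]
Differentiating term by term and using Lemma~\ref{lem:gap}, we can write
\begin{equation}\label{eq:derivative}
\frac{k!}{\nu!}\,p^{(\nu-k)}(x)=\sum_{j=0}^{k}\frac{\binom kj}{\binom\nu j}\,m_jx^{k-j}=\prod_{j=1}^k(x+s_j),
\qquad\theta\le s_j\le B.
\end{equation}
Setting $x=0$ and expanding each $\log(s_j/B)$ about $1$ gives
\begin{equation}\label{eq:series}
m_k=\binom\nu k\prod_{j=1}^ks_j
=\binom\nu kB^k\exp\Big(-\sum_{\ell\ge1}\frac1\ell\sum_{j=1}^k\Big(1-\frac{s_j}B\Big)^{\ell}\Big).
\end{equation}
Let $\gamma=\theta/B$, so that $0\le1-s_j/B\le1-\gamma$. The terms with $\ell>L$ contribute at most $ke^{-\gamma L}/\gamma$ to the series, and this is at most $\epsilon/2$ for
\[
L=\Big\lceil\frac1\gamma\log\frac{2k}{\gamma\epsilon}\Big\rceil=O(\log(n/\epsilon)).
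\]
The algorithm outputs \eqref{eq:series} with the series stopped at $\ell=L$.

To evaluate this expression, compute $\nu$ by Edmonds' algorithm and $m_0,\dots,m_L$ by Theorem~\ref{thm:small}. By \eqref{eq:derivative}, these give the elementary symmetric functions of $s_1,\dots,s_k$ of degree at most $L$. Newton's identities then give $\sum_js_j^\ell$ for $\ell\le L$, and the binomial theorem gives $\sum_j(1-s_j/B)^\ell$. All of these are rational numbers of polynomial length, so the total time is $(n/\epsilon)^{O(1)}$.
\end{proof}

\begin{remark}
The proof shows that $m^*(G)$ and the numbers $m_j$ with $j\le(4\Delta)^{O(1/\delta)}\log(n/\epsilon)$ determine every $m_k$ with $k\le(1-\delta)m^*(G)$ up to a factor $e^{\pm\epsilon}$. Here the implicit constant is absolute.
\end{remark}

\section{Deterministic algorithm for independent sets}\label{sec:independent}

In this section we prove Theorem~\ref{thm:independent}. By the definition of $\alpha_c(\Delta)$, we can fix a rational number $0<\Lambda<\lambda_c(\Delta)\le4$ such that
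\begin{equation}\label{eq:Lambda}
\frac{\Lambda}{1+(\Delta+1)\Lambda}\ge(1-\delta)\alpha_c(\Delta).
\end{equation}
Take $\eta$ from Theorem~\ref{thm:zerofree} and put $\tau=\eta/4$. If $0<\lambda\le\Lambda$ and $|t|\le\tau$, then $\lambda e^{it}$ is within distance $\eta$ of $\lambda$, and so is at distance more than $\eta$ from every zero of $Z$.

We first bound the modulus of $Z$ on a circle. The estimate corresponds to \cite[Lemma~3.5]{JPSS}, which is proved, following Dobrushin and Tirozzi~\cite{DT77}, by conditioning outside a family of well-separated neighborhoods. Here we only sum over the subsets of one independent set.

\begin{lemma}\label{lem:modulus}
There is $c=c(\Delta)>0$ such that $|Z(\lambda e^{it})|\le e^{-c\lambda nt^2}Z(\lambda)$ for $0<\lambda\le4$ and $|t|\le\pi$.
\end{lemma}

\begin{proof}
Choose greedily an independent set $S$ with $|S|\ge n/(\Delta+1)$. For an independent set $J$ of $G-S$, let $F(J)$ be the number of vertices of $S$ with no neighbor in $J$. For $0\le x\le\lambda$, let $g(x)$ be the total weight of the independent sets of $G$ when the fugacity is $x$ on $S$ and $\lambda$ elsewhere. Then
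\[
Z(z)=\sum_Jz^{|J|}(1+z)^{F(J)},\qquad g(x)=\sum_J\lambda^{|J|}(1+x)^{F(J)}.
\]
Since $1-\cos t\ge t^2/5$ for $|t|\le\pi$,
\[
1+\lambda-|1+\lambda e^{it}|=\frac{2\lambda(1-\cos t)}{1+\lambda+|1+\lambda e^{it}|}\ge\frac{\lambda t^2}{25}.
\]
The triangle inequality now gives $|Z(\lambda e^{it})|\le g(\lambda-\lambda t^2/25)$, while $Z(\lambda)=g(\lambda)$.

We have $g'=\sum_{v\in S}g_v$, where $g_v$ is the total weight of the independent sets that avoid $N[v]$. Every independent set is the union of such a set and a subset of $N[v]$, so $g\le(1+\lambda)^{\Delta+1}g_v\le5^{\Delta+1}g_v$. Hence $(\log g)'\ge5^{-\Delta-1}n/(\Delta+1)$ on $[0,\lambda]$. Integrating from $\lambda-\lambda t^2/25$ to $\lambda$ proves the lemma with $c=5^{-\Delta-3}/(\Delta+1)$.
\end{proof}

To control the argument of $Z$ near the positive axis we use Taylor's theorem, as in~\cite{JMPV}. For Theorem~\ref{thm:independent}, all that matters about the quadratic term below is that it is real.

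\begin{lemma}\label{lem:argument}
For $0<\lambda\le\Lambda$ and $|t|\le\tau$,
\[
\frac{Z(\lambda e^{it})}{Z(\lambda)}=\exp\big(i\mu t-\sigma^2t^2/2+O(\lambda n|t|^3)\big).
\]
\end{lemma}

\begin{proof}
The left side equals $\E e^{itY}$ and does not vanish on $[-\tau,\tau]$. Let $K(t)$ be its continuous logarithm with $K(0)=0$, so that $K'(0)=i\mu$ and $K''(0)=-\sigma^2$. For each of the at most $n$ zeros $\zeta$ of $Z$, counted with multiplicity, put $w_\zeta(t)=\lambda e^{it}/(\lambda e^{it}-\zeta)$. Then $K'=i\sum_\zeta w_\zeta$ and $w_\zeta'=iw_\zeta(1-w_\zeta)$, so
\[
K''=-\sum_\zeta w_\zeta(1-w_\zeta),\qquad K'''=-i\sum_\zeta w_\zeta(1-w_\zeta)(1-2w_\zeta).
\]
Both sums are $O(\lambda n)$ because $|w_\zeta|\le\lambda/\eta\le4/\eta$. Taylor's theorem completes the proof.
\end{proof}

Next we show that, for a suitable radius, little is lost to cancellation in \eqref{eq:dft}. Recall that $W(z)=Z(z)/z^k$.

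\begin{lemma}\label{lem:capacity}
There is a constant $k_0$ such that, if $k_0\le k\le(1-\delta)\alpha_c(\Delta)n$, then $W(\lambda_*)\le30k\,i_k$ for some $\lambda_*\in[k/n,\Lambda]$.
\end{lemma}

\begin{proof}
We begin with a standard bound on the mean (cf.~\cite{DP}). Counting the ways to add a vertex to an independent set of size $j$ gives $(n-(\Delta+1)j)\,i_j\le(j+1)\,i_{j+1}\le n\,i_j$. Multiplying by $\lambda^{j+1}/Z(\lambda)$ and summing over $j$, we get $\lambda(n-(\Delta+1)\mu)\le\mu\le\lambda n$, that is,
\[
\frac{\lambda n}{1+(\Delta+1)\lambda}\le\mu(\lambda)\le\lambda n.
\]
By \eqref{eq:Lambda} and continuity, $\mu(\lambda_*)=k$ for some $\lambda_*\in(0,\Lambda]$, and then $k\le\lambda_*n\le(4\Delta+5)k$.

Work at fugacity $\lambda_*$ and put $\psi(t)=W(\lambda_*e^{it})/W(\lambda_*)=\E e^{it(Y-k)}$, so that
\[
\frac{i_k}{W(\lambda_*)}=\PP[Y=k]=\frac1\pi\int_0^\pi\Re\psi(t)\,dt.
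\]
For $k_0$ large enough, the integrand obeys the following bounds.
\begin{itemize}
\item If $0\le t\le1/(4k)$, then $\Re\psi(t)\ge1-t\,\E|Y-k|\ge1-2kt\ge1/2$.
\item If $1/(4k)\le t\le k^{-2/5}$, then $t\le\tau$. As $\mu=k$, Lemma~\ref{lem:argument} shows that $\psi(t)$ has argument $O(kt^3)=O(k^{-1/5})$. Hence $\Re\psi(t)\ge0$.
\item If $k^{-2/5}\le t\le\pi$, then $|\psi(t)|\le\exp(-ck^{1/5})$ by Lemma~\ref{lem:modulus}.
\end{itemize}
Therefore $i_k/W(\lambda_*)\ge1/(8\pi k)-\exp(-ck^{1/5})\ge1/(30k)$, again for $k_0$ large enough.
\end{proof}

\subsection{Finishing the proof}

\begin{proof}[Proof of Theorem~\ref{thm:independent}]
Put $\xi=\epsilon/(800n)$. Choose a constant $C$ so large that $k>C\log(n/\epsilon)$ implies $k\ge k_0$ and $e^{-c\tau^2k}\le\xi$. If $k\le C\log(n/\epsilon)$, then Theorem~\ref{thm:small} computes $i_k$ exactly, so suppose that $k$ is larger.

Let $z=\lambda e^{it}$ with $0<\lambda\le\Lambda$ and $|t|\le\tau$. Every point of the segment $[0,z]$ is at distance more than $\eta$ from the zeros of $Z$, so the polynomial $y\mapsto Z(zy)$ has no zero within distance $\eta/4$ of $[0,1]$. By Theorems~\ref{thm:small} and~\ref{thm:interpolation}, we can therefore compute, in time $(n/\epsilon)^{O(1)}$, a number $\widehat W(z)$ with $|\widehat W(z)-W(z)|\le\xi|W(z)|$. The algorithm makes $O(n)$ such evaluations, in two steps.
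\begin{enumerate}
\item Among the integer multiples of $1/n$ in $[k/n,\Lambda]$, choose $\lambda$ to minimize $|\widehat W(\lambda)|$.
\item Output the real part of $\frac1{n+1}\sum_\omega\widehat W(\lambda\omega)$, where $\omega$ runs over the $(n+1)$st roots of unity with $|\arg\omega|\le\tau$.
\end{enumerate}

Let $\lambda_*$ be as in Lemma~\ref{lem:capacity}. One candidate in the first step is $\lambda'=\lfloor n\lambda_*\rfloor/n$. It satisfies $Z(\lambda')\le Z(\lambda_*)$ and $\lambda_*/\lambda'\le1+1/k$, so $W(\lambda')\le eW(\lambda_*)$. Each $|\widehat W|$ is within a factor $2$ of $|W|$, and hence the chosen $\lambda$ satisfies
\[
W(\lambda)\le4W(\lambda')\le120e\,k\,i_k\le400n\,i_k.
\]

Now compare the second step with \eqref{eq:dft}. A term that is kept has error at most $\xi|W(\lambda\omega)|\le\xi W(\lambda)$. A term that is omitted has modulus at most $e^{-c\tau^2k}W(\lambda)\le\xi W(\lambda)$, by Lemma~\ref{lem:modulus} and $\lambda n\ge k$. The output thus differs from $i_k$ by at most $\xi W(\lambda)\le\epsilon i_k/2$, so it is an $\epsilon$-relative approximation.
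\end{proof}

\section{Proof of the local central limit theorem}\label{sec:lclt}

Nothing above depends on this section. Lemmas~\ref{lem:modulus} and~\ref{lem:argument} did not use \eqref{eq:Lambda}, so they hold for any $\Lambda<\lambda_c(\Delta)$, with constants depending on $\Delta$ and $\Lambda$.

\begin{proof}[Proof of Theorem~\ref{thm:lclt}]
Put $M=\lambda n$. Comparing the two lemmas as $t\to0$ gives $\sigma^2\ge2cM$, and the proof of Lemma~\ref{lem:argument} gives $\sigma^2=|K''(0)|=O(M)$. Thus $e^{-cMt^2}$ bounds the modulus of $\E e^{itY}$ on $[-\pi,\pi]$, and that of the Gaussian characteristic function $e^{i\mu t-\sigma^2t^2/2}$ on $\mathbb R$. For $|t|\le\tau$, Lemma~\ref{lem:argument} and the inequality $|e^a-e^b|\le|a-b|\max(|e^a|,|e^b|)$ show that these two functions differ by $O(M|t|^3e^{-cMt^2})$. By Fourier inversion on $\mathbb Z$ and on $\mathbb R$, the supremum in the theorem is at most a constant times
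\[
\int_{|t|\le\tau}M|t|^3e^{-cMt^2}\,dt+\int_{|t|>\tau}\frac{|t|}{\tau}\,e^{-cMt^2}\,dt=O(1/M)=O(\sigma^{-2}).\qedhere
\]
\end{proof}

\end{document}
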